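\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\def\eps{\varepsilon}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp rates for control variates based on diffusion approximation:\\ the multivalued case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine how much variance is removed when a differential inclusion driven by a colored noise, with correlation time $\eps^2$, is simulated together with its white-noise limit. For a Lipschitz convex potential, coupled to an arbitrary convex constraint on unforced variables, we lower the known bound on the variance from $\eps$ to $\eps^2$ under a rank condition on the noise, and we give a matching lower bound. For reflection in an arbitrary convex body with isotropic noise we obtain $\eps^2$ up to logarithms. The same proof raises the strong order of the projected Euler scheme in such a body from $1/4$ to $1/2$, up to logarithms. Finally we show that the rate $\eps^2$ is false for general convex potentials: if either the Lipschitz condition or the rank condition is dropped, the best exponent is one.
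\end{abstract}

\section{Introduction}

In this paper we consider mechanical systems with friction, plasticity or constraints, which are excited by a rapidly varying random force. Such a system is described by a differential inclusion, and one wishes to compute the expectation of a function of its state. Replacing the force by a white noise makes the computation much cheaper but creates a bias. Garnier and Mertz \cite{GM} proposed to remove this bias by using the white-noise system, driven by the same Brownian motion, as a control variate. The efficiency of their method depends on the mean square distance between the two systems.

Let $\eps^2$ be the correlation time of the force. In \cite{GM} the variance of the estimator is shown to be $O(\eps^2)$ for ordinary differential equations, and the same order is stated for a single inclusion with a Lipschitz convex potential. For the coupled inclusions that describe friction together with plasticity the bound is only $O(\eps)$, although the simulations indicate $\eps^2$. Reflection is treated only on the half-line. The method was later applied to threshold crossings of elasto-plastic oscillators \cite{IMMW}. Guo \cite{Guo} recently obtained rates for non-smooth observables of the scalar friction model, by means of a one-dimensional comparison principle.

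In several dimensions there is a well-known obstacle. The general stability estimate for these inclusions, which goes back to Tanaka \cite{Tanaka} (see also \cite{Cepa}), is only H\"older continuity with exponent $1/2$ with respect to the integrated force. Since the two integrated forces differ by about $\eps$, it gives a variance of about $\eps$. This estimate is also the origin of the strong order $1/4$ known for projection and Wong--Zakai schemes in general convex domains \cite{Pettersson,Slo01,Slo14} and for the backward Euler scheme for multivalued equations \cite{EKKL}. The order $1/2$ is known, up to a logarithm, in polyhedra \cite{Slo01}, where the Skorokhod map is Lipschitz \cite{DI}. It is also known for Euler--Peano schemes, which do not alter the Brownian path \cite{Slo01,CHC}. We show that the noise itself restores the better rate in two general situations, and that it does not do so for all convex potentials. That noise can improve approximation rates is familiar for elliptic equations with irregular drift \cite{DG}. Our first result needs no ellipticity, and our second one concerns a drift that is not a function.

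The plan is as follows. Section \ref{sec:main} presents the model and the main results. Section \ref{sec:lip} deals with Lipschitz potentials, Section \ref{sec:refl} with reflection, and Section \ref{sec:gen} with general potentials and the counterexamples. Section \ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\section{Main results}\label{sec:main}

Let $W$ be a two-sided $d'$-dimensional Brownian motion with filtration $(\cF_t)$. The noise is the stationary $\RR^d$-valued Ornstein--Uhlenbeck process
\begin{equation}\label{eq:ou}
\dd\eta^\eps=\frac K\eps\,\dd W-\frac A{\eps^2}\,\eta^\eps\,\dd t ,
\end{equation}
where the eigenvalues of $A$ have positive real parts. We denote its covariance matrix by $\Sigma$. The state $U^\eps=(X^\eps,Z^\eps)\in\RR^n\times\RR^m$, with $m\ge0$, starts from $(x_0,z_0)$ and solves
\begin{equation}\label{eq:sys}
\frac{\dd X^\eps}{\dd t}+\partial\varphi(X^\eps)\ni b^X(U^\eps)+\frac1\eps\sigma(X^\eps)\eta^\eps,
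\qquad
\frac{\dd Z^\eps}{\dd t}+\partial\psi(Z^\eps)\ni b^Z(U^\eps)
\end{equation}
on $[0,T]$. The functions $b^X,b^Z$ are Lipschitz. The matrix $\sigma$ is of class $\mathcal C^2$ and is bounded together with its first two derivatives. The potentials $\varphi,\psi$ are convex, lower semicontinuous, $[0,+\infty]$-valued and finite at $x_0,z_0$, and their domains have nonempty interior. The limit $U^0=(X^0,Z^0)$ has the same starting point and solves
\begin{equation}\label{eq:lim}
\dd X^0+\partial\varphi(X^0)\dd t\ni\widetilde b^X(U^0)\dd t+\Gamma(X^0)\dd W,
\qquad
\frac{\dd Z^0}{\dd t}+\partial\psi(Z^0)\ni b^Z(U^0),
\end{equation}
with $\Gamma=\sigma A^{-1}K$ and $\widetilde b^X_j=b^X_j+\sum_i(\partial_i\sigma A^{-1}\Sigma\sigma^T)_{ji}$. Both systems have unique solutions \cite{Cepa}. The term $\partial\varphi(X)\dd t$ stands for $\dd k$, where $k$ is continuous, has finite variation $|k|$, and satisfies $\langle X-v,\dd k\rangle\ge(\varphi(X)-\varphi(v))\dd t$ for every continuous path $v$. If $\varphi$ is Lipschitz, then $\dd k=p\,\dd t$ with $p\in\partial\varphi(X)$ bounded. This setting contains both multivalued models of \cite{GM}, in which $\sigma$ is constant and $\varphi$ is Lipschitz.

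We want to estimate $\EE[F(U^\eps)]$. Given $N$ independent copies of $(U^\eps,U^0)$, consider
\[
\rho\,\EE[F(U^0)]+\frac1N\sum_{k=1}^N\big(F(U^{\eps,k})-\rho F(U^{0,k})\big).
\]
The estimator $\hat J_N^\eps$ of \cite{GM} takes $\rho=1$, and the estimator $\hat K_N^\eps$ takes the empirical regression coefficient. If $\Var F(U^0)>0$, their asymptotic variances are \cite[Section 2]{GM}
\[
\sigma_{J^\eps}^2=\Var\big(F(U^\eps)-F(U^0)\big),\qquad
\sigma_{K^\eps}^2=\min_\rho\Var\big(F(U^\eps)-\rho F(U^0)\big)\le\sigma^2_{J^\eps}.
\]
We denote the minimizer by $\rho^\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rho}
(\rho^\eps-1)^2\le\sigma^2_{J^\eps}/\Var F(U^0).
\end{equation}
Throughout, $\eps$ is small enough and $c,C$ are positive constants independent of $\eps$.

Our first result uses the rank condition
\begin{equation}\tag{R}\label{R}
\sigma(x)\sigma(x)^T\le C\,\Gamma(x)\Gamma(x)^T\qquad\text{for all }x\in\RR^n .
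\end{equation}
It says that no forced direction loses its noise in the limit. For constant $\sigma$ it means that $\Gamma$ and $\sigma$ have the same rank, which may be smaller than $n$.

\begin{prop}\label{prop:main1}
Assume that $\varphi$ is Lipschitz and that \eqref{R} holds, or that $\varphi=0$. Let $\psi$ be arbitrary.
\begin{enumerate}
\item If $F(U)=f(U_T)+\int_0^Th(U_t)\dd t$ with $f,h$ Lipschitz, then $\sigma^2_{K^\eps}\le\sigma^2_{J^\eps}\le C\eps^2$.
\item If $F(U)=f(X_T)$, where $f$ is $\mathcal C^1$ with bounded gradient and $\Var f(X_T^0)>0$, then
\[
\liminf_{\eps\to0}\eps^{-2}\sigma^2_{K^\eps}\ge\EE\big[\,|\Sigma^{1/2}(A^{-1})^T\sigma(X^0_T)^T\nabla f(X^0_T)|^2\big].
\]
\end{enumerate}
\end{prop}

The first item follows at once from Proposition \ref{prop:lip} below. The second is proved in Appendix \ref{app:lower}. It shows that the order $\eps^2$ is exact whenever its right-hand side is nonzero.

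The next result concerns hard constraints on the forced variables. We write $\iota_\Omega$ for the function equal to $0$ on $\Omega$ and to $+\infty$ elsewhere.

\begin{prop}\label{prop:main2}
Let $\varphi=\iota_\Omega$, where $\Omega$ is any compact convex set with nonempty interior, and let $\psi$ be arbitrary. Assume that $\sigma$ is constant and that $\Gamma\Gamma^T$ is a positive multiple of the identity. If $F$ is Lipschitz for the uniform norm, then
\[
\sigma^2_{K^\eps}\le\sigma^2_{J^\eps}\le C\eps^2|\log\eps|^5 .
\]
\end{prop}

No regularity of $\partial\Omega$ is required. These two propositions suggest that the exponent two might hold for every convex potential. This is false, and the general exponent is one.

\begin{prop}\label{prop:main3}
Let $\sigma$ be constant.
\begin{enumerate}
\item For all $\varphi,\psi$, and all $F$ that are Lipschitz for the uniform norm, $\sigma^2_{J^\eps}\le C\eps|\log\eps|^{1/2}$.
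\item There is a system with $\varphi$ Lipschitz such that $\sigma^2_{K^\eps}\ge c\,\eps|\log\eps|^{-2}$ for all small $\eps$.
\item There is a system satisfying \eqref{R} such that $\sigma^2_{K^\eps}\ge c\,\eps|\log\eps|^{-2}$ along a sequence $\eps\to0$.
\end{enumerate}
In items 2 and 3 we have $n=3$, $m=0$, $b^X=0$, $T=1$, and $F(X)=f(X_1)$ with $f$ smooth with bounded derivatives.
\end{prop}

The first item is the classical estimate. The other two show that neither hypothesis of Proposition \ref{prop:main1} can be dropped. Item 2 also shows that the order $\eps^2$ stated in \cite[Lemma 6.1, item 1]{GM} requires an additional hypothesis, such as \eqref{R}. The argument given there uses a uniform bound on the gradient of the regularized potential in an estimate that also involves the derivatives of this gradient.

We shall use the following standard bounds, obtained by cutting $[0,T]$ into intervals of length $\eps^2$. For each $q\ge1$,
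\begin{equation}\label{eq:max}
\EE\Big[\sup_{t\le T}|\eta_t^\eps|^q\Big]\le C_q|\log\eps|^{q/2},\qquad
\PP\Big(\sup_{t\le T}|\eta^\eps_t|>C_q|\log\eps|^{1/2}\Big)\le\eps^q .
\end{equation}
When $\sigma$ is constant, \eqref{eq:ou} also gives
\begin{equation}\label{eq:e}
\frac1\eps\int_0^t\sigma\eta^\eps_s\dd s=\Gamma W_t-e_t,\qquad e_t=\eps\sigma A^{-1}(\eta^\eps_t-\eta^\eps_0).
\end{equation}

\section{Diffusion approximation for a Lipschitz potential}\label{sec:lip}

We begin with two situations in which \eqref{R} holds.

\begin{example}
If $K$ has rank $d$, then $A^{-1}K(A^{-1}K)^T$ is positive definite and \eqref{R} holds for every $\sigma$. This covers the scalar Ornstein--Uhlenbeck noise and the sums of Lorentzian spectra considered in \cite{GM}.
\end{example}

\begin{example}\label{ex:lang}
The Langevin noise corresponds to $A=\left(\begin{smallmatrix}0&-1\\ \mu&\gamma\end{smallmatrix}\right)$ and $K=(0,\kappa)^T$, with $\mu,\gamma,\kappa>0$. Then $A^{-1}K=(\kappa/\mu,0)^T$. Condition \eqref{R} holds if the system is forced by the first component of $\eta^\eps$ only. It fails if the system is forced by the second component only.
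\end{example}

\begin{prop}\label{prop:lip}
Under the hypotheses of Proposition \ref{prop:main1},
\[
\sup_{t\le T}\EE\big[|U_t^\eps-U^0_t|^2\big]\le C\eps^2,\qquad
\EE\Big[\sup_{t\le T}|U_t^\eps-U^0_t|^2\Big]\le C\eps^2|\log\eps| .
\]
\end{prop}

By \eqref{eq:e}, the logarithm is already present when $\varphi=0$ and $b^X=0$. The proof, given in Appendix \ref{app:lip}, does not regularize the potentials. It rests on two lemmas about the second difference
\[
\cD\varphi(x,e)=\varphi(x+e)+\varphi(x-e)-2\varphi(x).
\]
The first one is a form of the cyclic monotonicity of subdifferentials. Its point is that the right-hand side does not involve $x'$.

\begin{lem}\label{lem:three}
If $p\in\partial\varphi(x)$ and $p'\in\partial\varphi(x')$, then $\langle x'+e-x,\,p-p'\rangle\le\cD\varphi(x,e)$ for all $e$.
\end{lem}

\begin{proof}
Add the three inequalities $\langle p',x-e-x'\rangle\le\varphi(x-e)-\varphi(x')$, $\langle p,x'-x\rangle\le\varphi(x')-\varphi(x)$ and $\langle p,e\rangle\le\varphi(x+e)-\varphi(x)$.
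\end{proof}

The second lemma says that, along the limit process, a Lipschitz convex function behaves on average like a function with bounded second derivatives.

\begin{lem}\label{lem:second}
If $\varphi$ is Lipschitz and \eqref{R} holds, then
\[
\EE\int_0^T\cD\varphi\big(X_t^0,\eps\sigma(X_t^0)A^{-1}\eta_t^\eps\big)\dd t\le C\eps^2 .
\]
\end{lem}

\begin{proof}
Write $X=X^0$, and $\eta_t^\eps=\sum_{j\ge1}\eta_{t,j}$ with
\[
\eta_{t,j}=\frac1\eps\int_{t-j\eps^2}^{t-(j-1)\eps^2}e^{-A(t-u)/\eps^2}K\,\dd W_u .
\]
There is $\lambda>0$ such that $\EE|\eta_{t,j}|^2\le Ce^{-2\lambda j}$. The weights $w_j=(e^\lambda-1)e^{-\lambda j}$ sum to one, and $v_{t,j}=\eps A^{-1}\eta_{t,j}/w_j$ satisfies $\EE|v_{t,j}|^2\le C\eps^2$. Since $\cD\varphi(x,\cdot)$ is convex and $\sum_jjw_j<\infty$, it suffices to prove that
\begin{equation}\label{eq:block}
\int_0^T\EE\big[\cD\varphi(X_t,\sigma(X_t)v_{t,j})\big]\dd t\le C\tau,\qquad\tau=j\eps^2,
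\end{equation}
with $C$ independent of $j$. The integrand is at most $C\eps$, so the times $t\le\tau$ contribute at most $C\tau$. We may therefore assume that $\tau<t\le T$.

Put $s=t-\tau$ and $G_\pm=\Gamma(X_s)(W_t-W_s)\pm\sigma(X_s)v_{t,j}$. The drift of $X$ is bounded in $L^2$, the functions $\Gamma,\sigma$ are Lipschitz, and $\EE|X_u-X_s|^2\le C(u-s)$. Hence
\[
\EE\big|X_t\pm\sigma(X_t)v_{t,j}-X_s-G_\pm\big|\le C\tau .
\]
Given $\cF_s$, the vector $G_\pm$ is centered Gaussian. By \eqref{R} its covariance is at most $\kappa\tau\,\Gamma\Gamma^T(X_s)$, for a constant $\kappa\ge1$. Adding an independent centered Gaussian vector can only increase the expectation of a convex function. Let us extend $X$ to $[0,\kappa T]$ and set $\bar\varphi(t)=\EE[\varphi(X_t)]$. We obtain
\[
\EE\big[\varphi(X_s+G_\pm)\big]\le\EE\big[\varphi\big(X_s+\Gamma(X_s)(W_{s+\kappa\tau}-W_s)\big)\big]\le\bar\varphi(s+\kappa\tau)+C\tau .
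\]
The integrand in \eqref{eq:block} is thus at most $2[\bar\varphi(t+(\kappa-1)\tau)-\bar\varphi(t)]+C\tau$. As $\bar\varphi$ is bounded, the integral of the bracket over $[\tau,T]$ telescopes and is at most $C\tau$.
\end{proof}

\section{Diffusion approximation for reflection in a convex body}\label{sec:refl}

For $\varphi=\iota_\Omega$ we prove a stability estimate that holds for any adapted perturbation of the Brownian path. Let $\beta$ be a standard $n$-dimensional Brownian motion, and let $e$ be a continuous adapted process with $e_0=0$. Let $U=(X,Z)$ solve
\[
\dd X+\partial\iota_\Omega(X)\dd t\ni b^X(U)\dd t+\dd\beta,\qquad \frac{\dd Z}{\dd t}+\partial\psi(Z)\ni b^Z(U).
\]
Let $U'=(X',Z')$ solve the same system, from the same point, with $\beta-e$ in place of $\beta$.

\begin{prop}\label{prop:refl}
Let $\Omega$ be compact and convex with nonempty interior. There are $C,\delta_0>0$, independent of $e$, such that for $0<\delta\le\delta_0$,
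\[
\EE\Big[\sup_{t\le T}|U'_t-U_t|^2\;{\bf 1}_{\{\sup_{t\le T}|e_t|\le\delta\}}\Big]\le C\delta^2|\log\delta|^4 .
\]
\end{prop}

The proof is in Appendix \ref{app:refl}. As in the work of Dupuis and Ishii on polyhedra \cite{DI}, we measure the error by a function that ignores small displacements in the normal direction. Here the normal direction is a rough function of the position, and we control its variation along the Brownian path through the curvature measure of $\Omega$.

\begin{proof}[Proof of Proposition \ref{prop:main2}]
After a dilation, $\beta=\Gamma W$ is standard. Take $e$ as in \eqref{eq:e} and $\delta=C_0\eps|\log\eps|^{1/2}$. By \eqref{eq:max}, the event $\{\sup|e|>\delta\}$ has probability at most $\eps^8$ if $C_0$ is large. The processes $U^\eps,U^0$ are bounded by a deterministic constant, see \eqref{eq:Z} below. Proposition \ref{prop:refl} then gives $\EE[\sup_t|U_t^\eps-U_t^0|^2]\le C\eps^2|\log\eps|^5$.
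\end{proof}

\begin{example}[\textbf{projected Euler scheme}]
Let $m=0$ and let $\Pi$ be the projection onto $\Omega$. Set $\bar X_0=x_0$ and
\[
\bar X_{k+1}=\Pi(\bar X_k+\Delta_k),\qquad\Delta_k=h\,b^X(\bar X_k)+\beta_{(k+1)h}-\beta_{kh}.
\]
Then, for small $h$,
\begin{equation}\label{eq:euler}
\EE\Big[\max_{kh\le T}|\bar X_k-X_{kh}|^2\Big]\le Ch|\log h|^5 ,
\end{equation}
whereas the bound of \cite{Pettersson,Slo01} for a general convex domain is $C(h|\log h|)^{1/2}$.

To see this, let $X'=x_0$ and $k'=0$ on $[0,h]$. On the first half of $[(k+1)h,(k+2)h]$, move $X'$ linearly from $\bar X_k$ to $\bar X_{k+1}$ and keep $k'$ fixed. On the second half, keep $X'$ fixed and increase $k'$ linearly by the outer normal vector $\bar X_k+\Delta_k-\bar X_{k+1}$. Then $X'$ solves the perturbed equation with the adapted process $e=x_0+\beta+\int_0^\cdot b^X(X')\dd t-k'-X'$. If $\omega_h$ is the modulus of continuity of $\beta$ at lag $h$, then $|e|\le C(h+\omega_h)$. Outside an event of probability $h^2$ we have $\omega_h\le C(h|\log h|)^{1/2}$. Now \eqref{eq:euler} follows from Proposition \ref{prop:refl} on $[0,T+1]$, from $X'_{(k+1)h}=\bar X_k$, and from the bound \eqref{eq:osc} below on $X_{(k+1)h}-X_{kh}$.
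\end{example}

\section{Diffusion approximation for a general potential}\label{sec:gen}

In this section we prove Proposition \ref{prop:main3}. Its first item follows from the next lemma. The argument is that of \cite{Tanaka,Cepa}, and we recall it in Appendix \ref{app:gen}.

\begin{lem}\label{lem:gen}
If $\sigma$ is constant, then $\EE[\sup_{t\le T}|U^\eps_t-U^0_t|^2]\le C\eps|\log\eps|^{1/2}$.
\end{lem}

In the two examples below $n=3$, $m=0$, $b^X=0$, $T=1$, and the starting point is the origin. We write $X_i(t)$ for the $i$th coordinate at time $t$. The coordinate $x_1$ is not forced.

\begin{example}[\textbf{a force that disappears in the limit}]\label{ex:rank}
Let $(\eta_1,\eta_2)$ be the Langevin noise of Example \ref{ex:lang} with $\mu=\gamma=\kappa=1$. Let $\eta_3$ be an independent scalar Ornstein--Uhlenbeck noise with $A=K=1$, driven by a Brownian motion $B$. We force $x_2$ by $\eta_2/\eps$ and $x_3$ by $\eta_3/\eps$. Set $\omega(s)=1/(1+|\log s|)$, $\omega(0)=0$, and
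\[
\varphi(x)=\max_{0\le s\le1}\big\{\omega(s)|x_2|-sx_1-s^2\big\},\qquad f(x)=\sin x_1\cos x_3+x_3 .
\]
The function $\varphi$ is convex, Lipschitz and nonnegative, and it vanishes on the $x_3$-axis. Since $\eta_2\,\dd t/\eps=\eps\,\dd\eta_1$, the limit is $X^0=(0,0,B)$.

For the colored system, $\dd X_1^\eps/\dd t$ lies in the convex hull of the maximizers $s$, hence in $[0,1]$. Moreover $X_2^\eps-\eps\eta_1$ is $1$-Lipschitz in time. Let $s_0=\sqrt\eps/|\log\eps|$. Then
\[
\omega(s_0)-\omega(s_0/2)\sim\frac{4\log2}{|\log\eps|^2},\qquad\text{so that}\qquad\eps\big(\omega(s_0)-\omega(s_0/2)\big)>2s_0^2
\]
for small $\eps$. If $0\le x_1\le s_0$ and $|x_2|\ge\eps$, the value of the braces at $s_0$ therefore exceeds their value at any $s\le s_0/2$. Consequently
\[
X^\eps_1(1)\ge\frac{s_0}2\int_0^1{\bf 1}_{\{|X^\eps_2(t)|\ge\eps\}}\dd t .
\]
The event $|\eta_1(t+\eps^2)-\eta_1(t)|\ge3$ has a positive probability that does not depend on $t$ or $\eps$. On this event one of $|X_2^\eps(t)|$ and $|X_2^\eps(t+\eps^2)|$ is at least $\eps$. Hence $\EE[X_1^\eps(1)]\ge cs_0$.

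Under $B\mapsto-B$, the variable $\sin X_1^\eps(1)\cos X^\eps_3(1)$ is even and $X_3^\eps(1)-\rho B(1)$ is odd, so they are uncorrelated. Also $X_1^\eps$ and $X_3^\eps$ are independent, and $X_3^\eps(1)$ converges to $B(1)$. Therefore
\[
\sigma^2_{K^\eps}\ge\EE\big[\sin^2X_1^\eps(1)\big]\,\Var\big(\cos X^\eps_3(1)\big)\ge cs_0^2 ,
\]
which is item 2 of Proposition \ref{prop:main3}.
\end{example}

\begin{example}[\textbf{a steep wall}]\label{ex:wall}
Write $x=(x_1,y)\in\RR\times\RR^2$, and force $y$ by $\eta^\eps/\eps$, where $A=K$ is the $2\times2$ identity matrix. Then $\Gamma=\sigma$ and \eqref{R} holds. For $j\ge1$ let $n_j=(\cos2^{-j},\sin2^{-j})$ and $u_j=\langle n_j,y\rangle-1$. Define $f(x)=x_1$ and
\[
\varphi=\sum_{j\ge1}\varphi_j,\qquad
\varphi_j(x)=\Big(\frac{u_j}{r_j}\Big)_++\Big(\frac{u_j}{r_j}-1-\frac{x_1}{\sqrt{r_j}}\Big)_+,\qquad r_j=\frac{\eps_j}{|\log\eps_j|}.
\]
We show in Appendix \ref{app:wall} that item 3 of Proposition \ref{prop:main3} holds along $(\eps_j)$ if this sequence decreases fast enough. The mechanism is simple. For $\eps=\eps_j$ the colored force is too weak to climb the first slope of $\varphi_j$. The white noise does climb it and reaches the second slope, which pushes $x_1$ by about $\sqrt{r_j}$.
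\end{example}

\section{Concluding remark}\label{sec:conc}

The exponents in Propositions \ref{prop:main1} and \ref{prop:main3} are optimal, and Proposition \ref{prop:main1} has no logarithmic loss. We do not claim that the power of the logarithm in Proposition \ref{prop:main2} is optimal. For the half-line without drift the first power suffices \cite[Example 7.5]{GM}. Two cases are not settled here. One is reflection in a general convex body with anisotropic noise, for which the heat kernel bound used in Appendix \ref{app:refl} is not available. The other is a general convex potential when $\Gamma\Gamma^T$ is invertible, since both counterexamples have an unforced coordinate.

\appendix

\section{Proof of Proposition \ref{prop:lip}}\label{app:lip}

We write $\eta=\eta^\eps$. Let $p^\eps\in\partial\varphi(X^\eps)$ and $p^0\in\partial\varphi(X^0)$ be the bounded selections in \eqref{eq:sys} and \eqref{eq:lim}.

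\medskip\noindent{\it Step 1. The corrected process.}
We use the correctors of the perturbed test function method \cite[Chapter 6]{FGPS}, applied to the identity map. Let
\[
\Phi(x,\eta)=\sum_i(\sigma(x)\eta)_i\,\partial_i\sigma(x)A^{-1}\eta .
\]
Its mean $\bar\Phi(x)$ under $\mathcal N(0,\Sigma)$ equals $\widetilde b^X-b^X$. Let $Q$ be the generator of \eqref{eq:ou} for $\eps=1$. The Poisson equation $Q\Psi=\bar\Phi-\Phi$ has a solution that is a polynomial of degree two in $\eta$, with coefficients that are linear in those of $\Phi$. These coefficients are bounded and have bounded gradients. Set
\[
\hat e=\eps\sigma(X^\eps)A^{-1}\eta+\eps^2\Psi(X^\eps,\eta),\qquad v=b^X(U^\eps)-p^\eps .
\]
It\^o's formula gives
\begin{align*}
\dd(\eps\sigma A^{-1}\eta)&=\Gamma\dd W+\Big(-\frac1\eps\sigma\eta+\Phi+\eps\sum_iv_i\partial_i\sigma A^{-1}\eta\Big)\dd t,\\
\dd(\eps^2\Psi)&=\eps\nabla_\eta\Psi\,K\dd W+\big(\bar\Phi-\Phi+\eps\nabla_x\Psi\,(\sigma\eta+\eps v)\big)\dd t .
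\end{align*}
Therefore
\begin{equation}\label{eq:Y}
\dd(X^\eps+\hat e)=\big(\widetilde b^X(U^\eps)-p^\eps+\eps R\big)\dd t+\big(\Gamma(X^\eps)+\eps S\big)\dd W,
\end{equation}
where $|S|\le C(1+|\eta|)$ and $|R|\le C(1+|\eta|^3)+C(\eps+|\eta|+\eps|\eta|^2)|U^\eps|$.

\medskip\noindent{\it Step 2. Moments.}
Fix $z_*$ and $q_*\in\partial\psi(z_*)$. By monotonicity,
\begin{equation}\label{eq:Z}
|Z_t^\eps-z_*|\le|z_0-z_*|+\int_0^t\big(|b^Z(U^\eps_s)|+|q_*|\big)\dd s .
\end{equation}
Gronwall's inequality, applied pathwise to \eqref{eq:Y} and \eqref{eq:Z}, gives
\[
\sup_{t\le T}|U^\eps_t|\le H\exp\Big(C\int_0^T(1+\eps^2|\eta_t|^2)\dd t\Big).
\]
Here $H$ is bounded in every $L^q$, by \eqref{eq:max} and because $\Gamma$ is bounded. By Jensen's inequality the exponential is bounded in $L^8$ for small $\eps$. Thus $\sup_t|U^\eps_t|$ is bounded in $L^4$, and $\sup_t\EE[|R_t|^2+|S_t|^2]\le C$.

\medskip\noindent{\it Step 3. The error.}
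Let $D=X^\eps+\hat e-X^0$ and $\Theta=|D|^2+|Z^\eps-Z^0|^2$. Then $|U^\eps-U^0|^2\le2\Theta+2|\hat e|^2$. Put $e^0=\eps\sigma(X^0)A^{-1}\eta$. Lemma \ref{lem:three} and the Lipschitz continuity of $\varphi$ and $\sigma$ give
\[
\langle D,p^0-p^\eps\rangle\le\cD\varphi(X^0,\hat e)\le\cD\varphi(X^0,e^0)+C\eps|\eta|\,|X^\eps-X^0|+C\eps^2(1+|\eta|^2).
\]
The contribution of $\partial\psi$ to $\dd\Theta$ is nonpositive. Hence
\[
\dd\Theta\le\big(2\cD\varphi(X^0,e^0)+C\Theta+\eps^2\Xi\big)\dd t+2\big\langle D,(\Gamma(X^\eps)-\Gamma(X^0)+\eps S)\dd W\big\rangle ,
\]
where $\Xi\ge0$ and $\sup_t\EE[\Xi_t]\le C$. We have $\EE[\Theta_0]\le C\eps^2$. The nonnegative term $\cD\varphi$ is controlled by Lemma \ref{lem:second}, and it vanishes if $\varphi=0$. The Burkholder--Davis--Gundy and Gronwall inequalities yield
\begin{equation}\label{eq:Theta}
\EE\Big[\sup_{t\le T}\Theta_t\Big]\le C\eps^2 .
\end{equation}
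Finally $\EE|\hat e_t|^2\le C\eps^2$, and $\EE[\sup_t|\hat e_t|^2]\le C\eps^2|\log\eps|$ by \eqref{eq:max}. \qed

\section{Proof of the second item of Proposition \ref{prop:main1}}\label{app:lower}

We keep the notation of Appendix \ref{app:lip} and set $s=T-\eps^{3/2}$. Write $\eta_T=e^{-A/\sqrt\eps}\eta_s+\eta'$. The Gaussian vector $\eta'$ is centered and independent of $\cF_s$, and its covariance tends to $\Sigma$. The drift of $D$ is $O(1)$ in $L^2$ and its diffusion coefficient is $O(\eps)$ in $L^2$. Thus $\eps^{-1}(D_T-D_s)\to0$ in $L^2$, and
\[
\eps^{-1}(X_T^\eps-X_T^0)=\eps^{-1}D_s-\sigma(X_s^0)A^{-1}\eta'+o(1)\quad\text{in probability}.
\]
By \eqref{eq:rho} and the first item, $\rho^\eps-1=O(\eps)$. It follows that
\[
\Upsilon:=\eps^{-1}\big(f(X_T^\eps)-\rho^\eps f(X_T^0)\big)=H-G+o(1)\quad\text{in probability},
\]
where
\[
H=\eps^{-1}\langle\nabla f(X_s^0),D_s\rangle+\eps^{-1}(1-\rho^\eps)f(X_s^0),\qquad
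G=\langle\nabla f(X_s^0),\sigma(X_s^0)A^{-1}\eta'\rangle .
\]
By \eqref{eq:Theta}, $\Upsilon$ and $H$ are bounded in $L^2$, while $G$ is bounded in every $L^q$. The remainder therefore tends to zero in $L^{3/2}$. Since $H$ is $\cF_s$-measurable and $\EE[G\,|\,\cF_s]=0$, we get ${\rm Cov}(\Upsilon,G)=-\EE[G^2]+o(1)$. The Cauchy--Schwarz inequality gives $\liminf\Var\Upsilon\ge\lim\EE[G^2]$, which is the claim. \qed

\section{Proof of Proposition \ref{prop:refl}}\label{app:refl}

We may assume that $\Omega$ contains a closed ball $B(0,r_\Omega)$. By \eqref{eq:Z}, the processes $U,U'$ and their drifts are bounded by a deterministic constant. We write the reflection terms as $\nu\,\dd L$ and $\nu'\dd L'$, where $\nu,\nu'$ are outer unit normals and $L,L'$ are nondecreasing. Set $\ell=|\log\delta|$.

Let $g$ be the gauge of $\Omega$, so that $\Omega=\{g\le1\}$, and let $\Lambda\ge1$ be a Lipschitz constant of $g$. If $x\ne0$ and $p\in\partial g(x)$, then $\langle p,x\rangle=g(x)$ and so $c\le|p|\le\Lambda$. The outer unit normals at $x\in\partial\Omega$ are the vectors $p/|p|$. For $x\in\Omega$ define
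\[
a_r(x)={\bf 1}_{\{1-g(x)\le r\}}\ {\rm diam}\,\partial g(B(x,r)).
\]
This quantity is bounded and nondecreasing in $r$, and $a_r(x)\le a_{2\Lambda r}(y)$ if $|x-y|\le r$. Below, $r_*\le1$ is a small constant that does not depend on $\delta$ or $e$.

\medskip\noindent{\it Step 1. For $0<r\le s\le1$ and all $y$,}
\begin{equation}\label{eq:geom}
\int_{\Omega\cap B(y,s)}a_r(x)\dd x\le Cr^2s^{n-2}.
\end{equation}
Let $\mu$ be the nonnegative measure $\Delta g$. As $g$ is Lipschitz, $\mu(B(y,s))\le Cs^{n-1}$ for all $s>0$.

Fix $x$ and $p\in\partial g(x)$, and let $u(z)=g(z)-g(x)-\langle p,z-x\rangle\ge0$. The mean $M(t)$ of $u$ on the sphere $\partial B(x,t)$ is convex in $t$, with $M(0)=0$. Hence $M(t)\le tM'(t+)=Ct^{2-n}\mu(B(x,t))$. The subgradients of $u$ on $B(x,r)$ are bounded by $r^{-1}\sup_{B(x,2r)}u$. This is at most $Cr^{-1}M(4r)$, because $u$ is nonnegative and subharmonic. Thus
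\[
{\rm diam}\,\partial g(B(x,r))\le Cr^{1-n}\mu(B(x,4r)).
\]
By Fubini's theorem the integral in \eqref{eq:geom} is at most $Cr\mu(E)$, where $E=B(y,5s)\cap\{|1-g|\le r'\}$ and $r'=5\Lambda r$. If $r'\ge1/3$, this already gives \eqref{eq:geom}. Otherwise the dilates $(1+3r')^kE$, for integers $0\le k\le s/r$, are disjoint and lie in $B(y,Cs)$. By homogeneity $\mu(tE)=t^{n-1}\mu(E)\ge\mu(E)$ for $t\ge1$. Therefore $\mu(E)\le C(r/s)s^{n-1}$, and \eqref{eq:geom} follows.

\medskip\noindent{\it Step 2. Let $I_r=r^{-2}\int_0^Ta_r(X_t)\dd t$. For $r\ge\delta$ and $q\ge1$,}
\begin{equation}\label{eq:I}
\|I_r\|_{L^q}\le C_q\ell .
\end{equation}
We may assume $r\le1$. Suppose first that $b^X=0$. The transition density of reflected Brownian motion in a bounded Lipschitz domain is the Neumann heat kernel. It satisfies
\[
p_t(x,y)\le C\max(1,t^{-n/2})\exp\big(-|x-y|^2/(Ct)\big),
\]
see \cite{BH} and \cite[Theorem 3.2.9]{Davies}. Cover $\Omega$ by balls of radius $\min(1,\sqrt t)$ centered on a lattice and apply \eqref{eq:geom}. This gives $\EE_x[a_r(X_t)]\le Cr^2/t$ for $r^2\le t\le T$, uniformly in the starting point $x$. Hence $\sup_x\EE_x[I_r]\le C\ell$. The Markov property gives $\EE_x[I_r^k]\le k!\,(C\ell)^k$ for each integer $k$, by Kac's moment formula. In general the drift is bounded and adapted, so \eqref{eq:I} follows from Girsanov's theorem and the Cauchy--Schwarz inequality.

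\medskip\noindent{\it Step 3. Boundary integrals.}
Let $\cG$ be the event on which $\sup_{t\le T}|e_t|\le\delta$ and
\[
|\beta_t-\beta_s|\le C_1(\ell|t-s|+\delta^2)^{1/2}\qquad\text{for all }s,t\le T .
\]
For $C_1$ large, the second condition fails with probability at most $\delta^4$, by a union bound on a grid of mesh $\delta^2/\ell$. We claim that on $\cG$, for $\delta\le r\le r_*$,
\begin{equation}\label{eq:L}
\int_0^Ta_r(X_t)(\dd L_t+\dd L'_t)\le Cr\ell\,I_{Cr}.
\end{equation}
We use a deterministic fact. Let $x=w-k$ solve the Skorokhod problem in $\Omega$, and suppose that $|w_u-w_s|\le r'\le r_\Omega/2$ for $u\in[s,t]$. Then
\begin{equation}\label{eq:osc}
\sup_{u\in[s,t]}|x_u-x_s|+|k|_t-|k|_s\le Cr' .
\end{equation}
Indeed, the point $z=(1-2r'/r_\Omega)x_s$ satisfies $B(z,2r')\subset\Omega$ and $|z-x_s|\le Cr'$. With $y_u=x_u-(w_u-w_s)$ we have
\[
\tfrac12\dd|y-z|^2=-\langle x-z,\dd k\rangle+\langle w-w_s,\dd k\rangle\le-r'\dd|k| ,
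\]
and \eqref{eq:osc} follows by integration.

Now cut $[0,T]$ into intervals with lengths between $r^2/(2\ell)$ and $r^2/\ell$. On $\cG$, the inputs of the two Skorokhod problems oscillate by at most $Cr$ on each interval. By \eqref{eq:osc}, so do $X$, $L$ and $L'$. An interval thus contributes at most
\[
Cr\sup a_r(X)\le Cr\inf a_{Cr}(X)\le\frac{C\ell}r\int a_{Cr}(X_t)\dd t
\]
to the left-hand side of \eqref{eq:L}, the supremum, infimum and integral being over that interval. Summing proves \eqref{eq:L}.

\medskip\noindent{\it Step 4. An extension of the normal.}
Let $r_j=2^j\delta$ for $0\le j\le J$, where $r_*/2<r_J\le r_*$. Let $g_j$ be the convolution of $g$ with $r_j^{-n}\varrho(\cdot/r_j)$, where $\varrho$ is a smooth probability density supported in the unit ball. Put $P_j=\nabla g_j$ and $N_j=P_j/|P_j|$. Since $\langle P_j(x),x\rangle\ge g(x)-2\Lambda r_j$, we have $|P_j|\ge c$ where $|1-g|\le7\Lambda r_*$.

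Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$. Set $\chi_j=\chi((1-g_j)/(\Lambda r_j))$ and $\chi_{-1}=0$. Then $\chi_j=1$ where $1-g\le3\Lambda r_j$, and $\chi_j=0$ where $1-g\ge6\Lambda r_j$. In particular $\chi_{j-1}\le\chi_j$. Define
\[
N=\sum_{j=0}^J(\chi_j-\chi_{j-1})N_j=\chi_JN_J+\sum_{j<J}\chi_j(N_j-N_{j+1}).
\]
This field is smooth near $\Omega$. The first expression shows that $|N|\le1$, and that $N=N_0$ where $1-g\le3\Lambda\delta$. Subtracting a fixed element of $\partial g(x)$ from $\nabla g$ inside the convolution, we see that
\[
|\nabla^kN_j(x)|\le Cr_j^{-k}\,{\rm diam}\,\partial g(B(x,r_j)),\qquad
|N_j(x)-N_{j+1}(x)|\le C\,{\rm diam}\,\partial g(B(x,2r_j))
\]
for $k=1,2$. Also $|\nabla^k\chi_j|\le Cr_j^{-k}$. The second expression for $N$ then gives
\begin{equation}\label{eq:N}
|\nabla^kN|\le C+C\sum_{j<J}r_j^{-k}a_{6\Lambda r_j}\ \text{ on }\Omega,\qquad
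|\nabla N|\le\frac C\delta\,a_\delta\ \text{ on }\partial\Omega .
\end{equation}

\medskip\noindent{\it Step 5. The Lyapunov function.}
Let $D=X'+e-X$. It has finite variation, with $D_0=0$ and
\[
\dd D=\nu\,\dd L-\nu'\dd L'+(b^X(U')-b^X(U))\dd t .
\]
Let $G$ be the convex function with $G(0)=0$ and $G'(u)=\max(-\delta,\min(u,\delta))$. Set
\[
\xi=\langle D,N(X)\rangle,\qquad V=\tfrac12|D|^2-G(\xi),\qquad\Theta=|D|^2+|Z'-Z|^2 .
\]
Fix $R\in[\delta,r_*/(2\Lambda)]$ and let $\tau_R$ be the first time at which $\Theta=R^2$. By convexity, $\dd G(\xi)\ge G'(\xi)\dd\xi$. Hence, up to $\tau_R$,
\begin{equation}\label{eq:V}
\dd V\le\langle D-G'(\xi)N,\dd D\rangle+C\delta R\big(|\nabla N|+|\nabla^2N|\big)\dd t+\delta R|\nabla N|\dd L+\dd M,
\end{equation}
where $\dd M=-G'(\xi)\langle D,\nabla N(X)\dd\beta\rangle$. We estimate the two boundary parts of the first term on $\cG$, up to $\tau_R$.

{\it The term in $\dd L$.} Here $X\in\partial\Omega$, so $N=N_0$ and $|N-\nu|\le Ca_\delta(X)$. By convexity of $\Omega$, the number $u=\langle D,\nu\rangle$ is at most $\delta$, whence $u\le G'(u)$. Therefore
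\[
\langle D-G'(\xi)N,\nu\rangle\le G'(u)-G'(\xi)+\delta|N-\nu|\le(R+\delta)|N-\nu|\le CR\,a_\delta(X).
\]

{\it The term in $\dd L'$.} Here $X'\in\partial\Omega$ and $\nu'=p'/|p'|$ with $p'\in\partial g(X')$. We claim that
\begin{equation}\label{eq:prime}
-\langle D-G'(\xi)N,\nu'\rangle\le C\delta\,a_{2\Lambda R}(X).
\end{equation}
Put $u=\langle D,\nu'\rangle$. From $\langle p',X'-X\rangle\ge1-g(X)$ we get $u\ge(1-g(X))/\Lambda-\delta$. If $1-g(X)\ge2\Lambda\delta$, then $u\ge\delta$ and the left-hand side of \eqref{eq:prime} is nonpositive.

Otherwise $N=N_0$. Write $\alpha=a_{2\Lambda R}(X)$. Since $|X'-X|\le2R$, we have $|P_0(X)-p'|\le\alpha$ and $|N-\nu'|\le C\alpha$. For almost every $|z|\le\delta$, the monotonicity of $\partial g$ gives
\[
\langle\nabla g(X-z)-p',X'-X\rangle\le-\langle\nabla g(X-z)-p',z\rangle\le\delta\alpha .
\]
Averaging in $z$ and using $|e|\le\delta$, we find $\langle P_0(X)-p',D\rangle\le2\delta\alpha$. Thus $\xi\le\theta u+C\delta\alpha$, where $\theta=|p'|/|P_0(X)|$ satisfies $|\theta-1|\le C\alpha$. The function $G'$ is nondecreasing and $1$-Lipschitz, and $|G'(\theta u)-G'(u)|\le\delta|\theta-1|$. So $G'(\xi)\le G'(u)+C\delta\alpha$. Finally $u\ge-\delta$ implies $G'(u)\le u$. The left-hand side of \eqref{eq:prime} is at most $-u+G'(\xi)+\delta|N-\nu'|\le C\delta\alpha$, as claimed.

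\medskip\noindent{\it Step 6. Conclusion.}
Let $\bar I=1+\sum_{j<J}I_{6\Lambda r_j}$. Since $J\le C\ell$, \eqref{eq:I} gives $\|\bar I\|_{L^4}\le C\ell^2$. By \eqref{eq:N} and the Cauchy--Schwarz inequality in $j$, the quadratic variation of $M$ up to $\tau_R\wedge T$ is at most $C\delta^2R^2\ell\bar I$. Hence $M^*=\sup_{t\le\tau_R\wedge T}|M_t|$ satisfies $\|M^*\|_{L^4}\le C\delta R\ell^{3/2}$.

On $\cG$, the drift part of the first term in \eqref{eq:V} is at most $C(\Theta+\delta^2)\dd t$. The same bound holds for $\dd|Z'-Z|^2$, by the monotonicity of $\partial\psi$. Moreover $G(\xi)\le\delta R$ up to $\tau_R$. We integrate \eqref{eq:V} and use Step 5, \eqref{eq:L} and \eqref{eq:N}. On $\cG$, for $t\le\tau_R\wedge T$, we obtain
\[
\Theta_t\le C\delta R\,\Xi_R+C\int_0^t\Theta_s\dd s,\qquad
\Xi_R=\bar I+\ell I_{C\delta}+\ell I_{CR}+\frac{M^*}{\delta R},\qquad\|\Xi_R\|_{L^4}\le C\ell^2 .
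\]
The constants do not depend on $R$. By Gronwall's inequality, $R\le C\delta\,\Xi_R$ on $\cG\cap\{\tau_R\le T\}$. Therefore
\[
\PP\Big(\cG\cap\Big\{\sup_{t\le T}\Theta_t\ge R^2\Big\}\Big)\le C\Big(\frac{\delta\ell^2}R\Big)^4,\qquad\delta\le R\le\frac{r_*}{2\Lambda}.
\]
As $\Theta$ is bounded on $\cG$, integration in $R$ gives $\EE[\sup_t\Theta_t\,{\bf 1}_\cG]\le C\delta^2\ell^4$. We have $|U'-U|^2\le2\Theta+2\delta^2$ on $\cG$. The rest of the event $\{\sup|e|\le\delta\}$ contributes at most $C\delta^4$. \qed

\section{Proof of Lemma \ref{lem:gen}}\label{app:gen}

Take $e$ from \eqref{eq:e} and $\delta=C_0\eps|\log\eps|^{1/2}$. Let $\tau$ be the minimum of $T$ and the first time at which $|e|=\delta$. For $C_0$ large, $\PP(\tau<T)\le\eps^8$. With $D=X^\eps+e-X^0$, monotonicity gives $-\langle D,\dd k^\eps-\dd k^0\rangle\le|e|(\dd|k^\eps|+\dd|k^0|)$. By Gronwall's inequality,
\[
\sup_{t\le\tau}|U^\eps_t-U_t^0|^2\le C\delta\big(\delta+|k^\eps|_\tau+|k^0|_\tau\big).
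\]
Choose a ball $B(a,2r)$ on which $\varphi$ is bounded. The variational inequality gives $\langle X^\eps-a,\dd k^\eps\rangle\ge2r\,\dd|k^\eps|-C\dd t$. If $\delta\le r$, it follows that $\langle X^\eps+e-a,\dd k^\eps\rangle\ge r\,\dd|k^\eps|-C\dd t$ up to $\tau$. It\^o's formula for $|X^\eps+e-a|^2+|Z^\eps-z_*|^2$ then yields $\EE|k^\eps|_\tau\le C$. In the same way $\EE|k^0|_T\le C$, and $\sup_t|U_t^0|$ has all its moments. Finally, arguing as for \eqref{eq:Z}, we have $\sup_t|U^\eps_t|\le C(1+\eps^{-1}\sup_t|\eta_t^\eps|)$. The event $\{\tau<T\}$ therefore contributes $O(\eps)$, by \eqref{eq:max} and the Cauchy--Schwarz inequality. \qed

\section{Proof of the claim in Example \ref{ex:wall}}\label{app:wall}

For any choice of $r_j\in(0,1]$, the function $\varphi$ is convex and lower semicontinuous, and it vanishes on $\{|x_1|\le1/2,\ |y|\le1/2\}$.

\medskip\noindent{\it Step 1. Separation of the walls.}
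Let $v_j$ be the coordinate of $y$ orthogonal to $n_j$, and set
\[
\gamma_j=\tfrac13(1-\cos2^{-j-1}),\qquad S_j=\{x_1>-\gamma_j,\ |v_j|<\gamma_j,\ -2<u_j<\gamma_j\}.
\]
For $i\ne j$ the angle between $n_i$ and $n_j$ lies in $[2^{-j-1},1/2]$. On $S_j$ we thus have $u_i\le2\gamma_j-3\gamma_j=-\gamma_j$, and so $\varphi_i=0$. Hence $\varphi=\varphi_j$ on the open set $S_j$, whatever the $r_i$ are. By uniqueness, a solution for the potential $\varphi_j$ that stays in $S_j$ is the solution for $\varphi$.

Fix $j$. In Steps 2 and 3 we study the two systems with potential $\varphi_j$ and $r=r_j=\eps/|\log\eps|$, as $\eps\to0$. The event
\[
E_j=\Big\{\sup_{t\le1}|W_t-2tn_j|\le\gamma_j/2\Big\}
\]
has a probability $\pi_j>0$ that does not depend on $\eps$.

\medskip\noindent{\it Step 2. Both processes stay in $S_j$.}
In both systems $X_1$ is nondecreasing, and $v_j$ equals the corresponding component of the integrated force. The process $u=u_j$ has the form $u=-1+w-\kappa$. Here $w$ is the component of the integrated force along $n_j$. The process $\kappa$ is nondecreasing, is constant while $u<0$, and has slope at least $1/r$ while $u>0$. Considering last passage times at zero, we get
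\begin{equation}\label{eq:u}
\min\Big(w_t-1,\ \inf_{s\le t}(w_t-w_s)\Big)\le u_t\le\sup_{s\le t}\Big(w_t-w_s-\frac{t-s}r\Big),\qquad\kappa_t\le\sup_{s\le t}(w_s)_+ .
\end{equation}
For the white system the upper bound on $u$ tends to zero uniformly on $[0,1]$, almost surely. For the colored system, \eqref{eq:max} shows that $\sup|\eta^\eps|/\eps<1/r$ with probability tending to one. In that case $u\le0$ throughout, and $X_1^\eps\equiv0$. By \eqref{eq:e} the colored integrated force converges to $W$ uniformly, in probability. It follows from \eqref{eq:u} that, on $E_j$ and outside an event of vanishing probability, both processes stay in $S_j$ and $X_1^\eps(1)=0$.

\medskip\noindent{\it Step 3. The white system is displaced.}
For this system put $\xi=u/r$ and $Y=X_1^0/\sqrt r$. Then $\kappa=\widetilde Y+Y$, where
\[
\frac{\dd\widetilde Y}{\dd t}=\frac{\theta_1}r,\qquad\frac{\dd Y}{\dd t}=\frac{\theta_2}r,
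\]
and $\theta_1,\theta_2\in[0,1]$ are subgradients of the positive part at $\xi$ and at $\xi-1-Y$. Let $H$ vanish on $(-\infty,0]$ and satisfy $H'(\xi)=e^{2\min(\xi,2)}-1$ for $\xi\ge0$. As long as $Y\le1$,
\[
\tfrac12H''-(\theta_1+\theta_2)H'\ge\theta_1-2e^4\theta_2\qquad\text{for }\xi\notin\{0,2\}.
\]
Indeed, both sides vanish for $\xi<0$. For $0<\xi<2$ we have $\theta_1=1$ and $\frac12H''-H'=1$. For $\xi>2$ we have $\theta_1=\theta_2=1$.

Let $\tau$ be the minimum of $1$ and the first time at which $Y=1$. The process $\xi$ spends zero time in $\{0,2\}$, and It\^o's formula for $rH(\xi)$ gives
\[
\widetilde Y_\tau-2e^4Y_\tau\le rH(\xi_\tau)-\int_0^\tau H'(\xi)\dd w .
\]
The first term on the right is at most $e^4\sup_t(u_t)_+$. The quadratic variation of the second is at most $e^8r\kappa_1$. By \eqref{eq:u}, both terms tend to zero in probability. On $E_j$ we also have $\widetilde Y_1+Y_1=w_1-1-u_1\ge3/4-o(1)$. Outside an event of vanishing probability, we conclude that on $E_j$ either $Y_1\ge1$ or $(1+2e^4)Y_1\ge1/2$. In both cases $Y_1\ge e^{-6}$.

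\medskip\noindent{\it Step 4. Conclusion.}
For each $j$ we can now choose $\eps_j\le2^{-j-1}$ so small that, for the full potential $\varphi$,
\[
\PP\big(X_1^{\eps_j}(1)=0,\ X_1^0(1)\ge e^{-6}\sqrt{r_j}\big)\ge\frac{\pi_j}2\ge\frac1{|\log\eps_j|}.
\]
By Step 1 these choices do not interfere with one another. Hence $\Upsilon=X_1^{\eps_j}(1)-\rho^{\eps_j}X_1^0(1)$ satisfies
\[
\EE[\Upsilon^2]\ge e^{-12}(\rho^{\eps_j})^2\,\eps_j|\log\eps_j|^{-2}.
\]
With probability bounded below, both integrated forces stay in the disc of radius $1/2$, and then $X_1^{\eps_j}(1)=X_1^0(1)=0$. In particular $\Var X_1^0(1)>0$, so that $\rho^{\eps_j}\to1$ by \eqref{eq:rho} and Lemma \ref{lem:gen}. Since $(\EE\Upsilon)^2\le\PP(\Upsilon\ne0)\,\EE[\Upsilon^2]$, we obtain, for large $j$,
\[
\sigma^2_{K^{\eps_j}}=\Var\Upsilon\ge\PP(\Upsilon=0)\,\EE[\Upsilon^2]\ge c\,\eps_j|\log\eps_j|^{-2}.
\]
This proves item 3 of Proposition \ref{prop:main3}. \qed

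\end{document}
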